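\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Fluctuations of the Longest Cycle in a Sparse Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the length of the longest cycle in $G(n,c/n)$. For every $c>1$, we show that $L$ is within $n^{o(1)}$ of the value of a linear program and that its variance is of order $n$. We prove a Gaussian central limit theorem for $L$ whenever an explicit deterministic functional has a unique minimizer. We verify this condition for all $c\ge4$ and for all $c$ sufficiently close to $1$; it is left open in between. The order of the variance and the central limit theorem were known for $c\ge20$, by work of Anastos, Erde, Kang and Pfenninger. The proof carries over an idea used by Lam and Sen for the disordered monomer-dimer model: disagreement travels along paths that cannot branch, and this decorrelates the discrete derivatives.
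\end{abstract}

\section{Introduction}
The circumference $L(G)$ of a graph $G$ is the length of its longest cycle. Confirming a conjecture of Erd\H{o}s, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that the circumference of $G(n,c/n)$ is linear in $n$ with high probability for every $c>1$. Bounds for $c$ near $1$ were obtained by \L uczak \cite{Luczak}, Kemkes and Wormald \cite{KW} and Anastos \cite{A22}. Marinari and Semerjian \cite{MS} studied the problem by the non-rigorous cavity method.

Much more is known when $c$ is large. Anastos and Frieze \cite{AF} gave a structural description of the longest cycle, which Anastos \cite{A23} extended to $c\ge20$. Building on it, Anastos, Erde, Kang and Pfenninger \cite{AEKP} proved that for $c\ge20$ the circumference has variance of order $n$ and satisfies a central limit theorem. Their argument needs a large, highly connected part of the graph, the strong $4$-core, which is empty for small $c$. To our knowledge, the order of the variance was not known for any $c\in(1,20)$. One obstacle is that a single edge can change the circumference of a graph by an arbitrarily large amount.

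We follow a different route, suggested by the work of Lam and Sen \cite{LS} on the disordered monomer-dimer model. Two matchings disagree along paths that never branch. Lam and Sen turned this fact into correlation decay, adapting an argument of van den Berg \cite{vdB}, and then applied Chatterjee's normal approximation \cite{Chatterjee} to the free energy. Longest cycles have no such exchange property. We show that a linear relaxation does have it, and that the error of the relaxation is far smaller than $\sqrt n$.

\subsection{The model and main results}
Throughout, $c>1$ is fixed, $p=c/n$, $G\sim G(n,p)$ and $L=L(G)$. Our first result determines the order of the variance in the whole supercritical phase.

\begin{thm}\label{thm:var}
For every $c>1$ there is $C$ such that $n/C\le\Var(L)\le Cn$ for all large $n$.
\end{thm}

Consider a finite list $\mathbf y$ of numbers in $[-\infty,\infty)$, which we call \emph{inputs}. Let $y_{(1)}\ge y_{(2)}$ be the two largest, with missing entries equal to $-\infty$. Put
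\[
M(\mathbf y)=(y_{(1)}+y_{(2)})^+,\qquad \Theta(\mathbf y)=1+y_{(1)}-M(\mathbf y)=1+\min(y_{(1)},-y_{(2)}).
\]
A probability measure $\nu$ on $[-\infty,\infty)$ is a \emph{solution} if $\Theta(\mathbf y)$ has law $\nu$ when $\mathbf y$ is a Poisson process of intensity $c\nu$. This is the zero-temperature form of the cavity equation of \cite{MS}. A solution is \emph{nontrivial} if it is not the point mass at $-\infty$. With $Y_1,Y_2$ independent of law $\nu$, define
\begin{equation}\label{eq:bethe}
\cB(\nu)=\E M(\mathbf y)-\frac c2\,\E(Y_1+Y_2-1)^+ .
\end{equation}
We will see that $\cB$ attains its minimum over the nontrivial solutions. We say that $c$ satisfies \textbf{(U)} if the minimizer is unique.

\begin{thm}\label{thm:clt}
If $c>1$ satisfies \textup{(U)}, then $\Var(L)/n$ converges to a positive constant and
\[
\frac{L-\E L}{\sqrt{\Var(L)}}\stackrel{d}{\to}N(0,1).
\]
\end{thm}

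\begin{thm}\label{thm:U}
There is $c_0>1$ such that every $c\in(1,c_0]\cup[4,\infty)$ satisfies \textup{(U)}. Hence the central limit theorem holds for all these $c$.
\end{thm}

\begin{rem}
The limiting variance is given in \eqref{eq:sigma}. We have not verified \textup{(U)} for $c_0<c<4$, so in that range the central limit theorem is conditional. Theorems~\ref{thm:var} and \ref{thm:lp} do not use \textup{(U)}.
\end{rem}

The relaxation behind these results is
\begin{equation}\label{eq:lp}
V(G)=\max\Big\{\sum_e x_e:\ 0\le 2x_f\le\sum_{e\ni v}x_e\le2\ \text{ for every vertex $v$ and edge }f\ni v\Big\}.
\end{equation}
The indicator of a cycle is feasible, so $L\le V(G)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$.

\begin{thm}\label{thm:lp}
For every $c>1$ and $\gamma>0$, w.o.p.\ $V(G)-n^\gamma\le L\le V(G)$.
\end{thm}

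It therefore suffices to study $V$. We attach to $G$ a small number $m$ of dangling edges with random weights. When one of these weights changes, the old and new optimal solutions disagree along a path, which can end in at most one other dangling edge. By symmetry, two given dangling edges interact with probability $O(1/m)$. This replaces the correlation decay of \cite{LS}. Under (U), it allows us to compute the joint limit law of the discrete derivatives of $V$ before and after resampling, which is what Chatterjee's theorem needs.

Several other ingredients have precedents. Half-integrality of fractional matchings goes back to Balinski \cite{Balinski}. Frieze \cite{Frieze} bounded the number of cycles in a random optimal $2$-factor in order to patch it into a tour, and the rotations we use are a variant of P\'osa's \cite{Posa}. Cavity equations are derived from asymptotic independence in \cite{CP}. Proposition~\ref{prop:upper} adapts Aldous's optimality argument \cite{Aldous}, and a minimum over fixed points appears for the matching number in \cite{BLS}. Bivariate distributional equations are discussed in \cite{AB}. Cao \cite{Cao} applied Chatterjee's method to optimization problems on sparse random graphs.

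Section~\ref{sec:lp} develops the linear program, and Section~\ref{sec:cycle} proves Theorem~\ref{thm:lp}. Correlation decay is the subject of Section~\ref{sec:decay}. Theorems~\ref{thm:var} and \ref{thm:clt} are proved in Section~\ref{sec:clt}, and Theorem~\ref{thm:U} in Section~\ref{sec:U}. Section~\ref{sec:open} collects some questions.

\section{The linear program}\label{sec:lp}
A \emph{network} $H$ is a finite simple graph together with some \emph{stubs}, that is, edges with only one endpoint. Every edge and stub $e$ has a real weight $w_e$. An edge consists of two half-edges, each the \emph{partner} of the other, and a stub consists of one. We define $V(H)$ as the maximum of $\sum_e w_ex_e$ under the constraints in \eqref{eq:lp}, with stubs counted as edges.

Write $x_v$ for the restriction of $x$ to the half-edges at $v$. The constraints at $v$ say that $x_v$ is a convex combination of $0$ and indicators of pairs of half-edges. Indeed, a nonzero $x_v$, rescaled to have sum $2$, has entries in $[0,1]$. In particular, the maximum of $\mathbf y\cdot x_v$ under these constraints is $M(\mathbf y)$.

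\subsection{Disagreement does not branch}
Call an edge or stub \emph{fractional} if $0<x_e<1$.

\begin{lem}\label{lem:face}
Let $x$ lie in the relative interior of a $k$-dimensional face of the feasible polytope. Then at most $2k$ stubs are fractional. If $k=0$, the fractional edges have value $1/2$ and form vertex-disjoint cycles. Each vertex of such a cycle carries either no half-edge of value $1$ \textup{(type $0$)} or exactly one \textup{(type $1$)}, and each such cycle has an odd number of vertices of type $1$.
\end{lem}
\begin{proof}
The integral coordinates are constant on the face. We claim that the tight constraints at $v$ impose at most one equation on the fractional coordinates, and none unless $v$ has at least two fractional half-edges.

If $\sum_{e\ni v}x_e=2$, then $2x_f\le\sum_{e\ni v} x_e$ is tight only when $x_f=1$. So the only equation fixes the sum of the fractional coordinates to be an integer. Suppose instead that $0<\sum_{e\ni v}x_e<2$. If $2x_f=\sum_{e\ni v} x_e$ for two different $f$, these two form the support of $x_v$ and their equations coincide. This proves the claim.

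With $a$ fractional edges and $s$ fractional stubs, there are $a+s$ unknowns and at most $(2a+s)/2$ equations. Hence $k\ge s/2$. If $k=0$, equality holds throughout. Every vertex then has zero or two fractional half-edges, and in the latter case its equation is $x_e=x_f$ (type $0$) or $x_e+x_f=1$ (type $1$). Around a cycle, these equations have a unique solution exactly when type $1$ occurs an odd number of times. That solution is $1/2$.
\end{proof}

We call these cycles \emph{half-cycles}. The next lemma expresses the fact that a path of disagreement has only two ends.

\begin{lem}\label{lem:ends}
Regard $V$ as a function of the weights $a=(a_1,\dots,a_m)$ of the stubs. If $a,a'$ differ only in coordinate $j$ and $V$ is differentiable at both, then $\partial_iV(a)\ne\partial_iV(a')$ for at most one $i\ne j$.
\end{lem}
\begin{proof}
Suppose first that all weights other than $a_j$ are rationally independent. By Lemma~\ref{lem:face}, $x_j\in\{0,1\}$ at every vertex of the polytope. Among the vertices with $x_j=0$ there is a unique best one $x^0$, and it does not depend on $a_j$. Define $x^1$ in the same way; if there is no vertex with $x_j=1$, the optimizer does not depend on $a_j$.

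For some value of $a_j$, the optimal face is the segment $[x^0,x^1]$. Lemma~\ref{lem:face}, applied to its midpoint, shows that $x^0$ and $x^1$ differ on at most one stub other than $j$. For general weights, take limits. Limits of optimizers are optimizers, and at a point of differentiability every optimizer has stub values $\nabla V$.
\end{proof}

\subsection{Prices}
Assign a real \emph{price} $\pi_h$ to each half-edge. Let $\pi_v$ be the list of prices at $v$, and let $\pi(e)$ be the sum of the prices on $e$. For feasible $x$,
\begin{equation}\label{eq:weak}
\sum_e w_ex_e=\sum_v\pi_v\cdot x_v+\sum_e(w_e-\pi(e))x_e\le\sum_vM(\pi_v)+\sum_e(w_e-\pi(e))^+ .
\end{equation}
By linear programming duality, there are prices with $\pi(e)=w_e$ for all $e$ and $\sum_vM(\pi_v)=V(H)$. We call them \emph{optimal}. For optimal $x$ and $\pi$ we have $\pi_v\cdot x_v=M(\pi_v)$ at every vertex.

Given optimal prices, let $b_v$ be the largest absolute price at $v$, or $0$ if there is none. New half-edges of price $-b_v$ at $v$ leave $M(\pi_v)$ unchanged. So if $H'$ is obtained from $H$ by adding edges and stubs, \eqref{eq:weak} gives
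\begin{equation}\label{eq:add}
0\le V(H')-V(H)\le\sum_{e\text{ new}}\Big(w_e+\sum_{v\in e}b_v\Big)^+ .
\end{equation}

Call a set $S$ of vertices \emph{thin} if it is connected, spans at most $|S|$ edges, and sends at most two edges to its complement. Let $\theta_v$ be the size of the largest thin set containing $v$, or $0$ if there is none. Let $d_v$ be the number of half-edges at $v$, and put
\[
\ell_v=1+d_v+\theta_v+\sum_{e\ni v}|w_e|,\qquad \ell(S)=\sum_{v\in S}\ell_v .
\]

\begin{lem}\label{lem:price}
Every network has optimal prices such that $\sum_vb_v^r\le C\sum_v\ell_v^q$ for each $r\ge1$, where $C$ and $q$ depend only on $r$.
\end{lem}
\begin{proof}
Let $n$ be the number of vertices and $m_q=n^{-1}\sum_v\ell_v^q\ge1$. Repeatedly delete vertices with at most one half-edge. Feasible vectors vanish on everything deleted, so $V$ does not change. Set aside the remaining components that are cycles without stubs, and call the rest the \emph{core}.

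\emph{Step 1: level sets.} Take any optimal prices on the core. For $t\ge0$, let $\sigma^t_h=\sgn(\pi_h)\1_{\{|\pi_h|>t\}}$ and $U_t=\{v:b_v>t\}$. The map $\pi_h\mapsto\sigma_h^t$ is odd and nondecreasing, so $M(\pi_v)=\int_0^\infty M(\sigma^t_v)\,dt$. Truncate all prices to $[-s,s]$ and apply \eqref{eq:weak}. The truncated value of $\pi(e)$ lies between $0$ and $w_e$, and it equals $w_e$ unless $e$ meets $U_s$. Hence
\[
\int_s^\infty\sum_vM(\sigma_v^t)\,dt\le\ell(U_s).
\]

At level $t$, call a half-edge with $\sigma^t_h=1$ an \emph{entrance}. Call $v$ \emph{bad} if $M(\sigma^t_v)>0$, or if $v$ has a half-edge with $\sigma^t_h=-1$ whose partner is missing or is not an entrance. A half-edge of $e$ has the latter property for a set of $t$ of measure at most $|w_e|$. So the set $B_t$ of bad vertices satisfies
\begin{equation}\label{eq:bad}
\int_s^\infty|B_t|\,dt\le2\ell(U_s).
\end{equation}

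\emph{Step 2: counting.} Let $R$ be the set of vertices that have an entrance and are not bad. A vertex of $R$ has exactly one entrance, and each of its other half-edges is the partner of an entrance. Therefore
\[
\sum_{v\in R}(\deg v-1)\le\#\{\text{entrances}\}\le|R|+\ell(B_t),
\]
where degrees are taken in the core. So at most $\ell(B_t)$ vertices of $R$ have degree at least $3$.

The vertices of degree $2$ in $R$ form disjoint directed chains. Each maximal chain leads to an entrance of a bad vertex or of a vertex of $R$ of higher degree, so there are at most $2\ell(B_t)$ chains. A chain together with the deleted trees attached to it is thin, so its length is at most $\ell_v$ for any of its vertices $v$. Also $|U_t|\le2|R|+2\ell(B_t)$.

Put $u(t)=|U_t|/n$ and $\lambda=1-1/q$. H\"older's inequality gives $\ell(S)/n\le m_q^{1/q}(|S|/n)^\lambda$ for every set $S$. Thus
\[
u(t)\le Cm_q^{2/q}(|B_t|/n)^{\lambda^2},\qquad\int_s^\infty\frac{|B_t|}n\,dt\le2m_q^{1/q}u(s)^\lambda .
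\]
For $q\ge8$ it follows that, starting from any $s$, the function $u$ halves within time $Cm_qu(s)^{-\gamma}$, where $\gamma=\lambda^{-2}-\lambda$. Summing a geometric series gives $u(t)\le(Cm_q/t)^{1/\gamma}$. Choose $q$ with $1/\gamma>4r$. Then the sum of $b_v^{4r}$ over the core is at most $Cnm_q^{4r}\le Cnm_{4rq}$.

\emph{Step 3: extension.} On a cycle $S$ that was set aside, start with a price $0$ and go around so that $\pi(e)=w_e$ and the two prices sum to zero at all vertices but the first. These prices are optimal and bounded by $\ell(S)$.

Now restore the deleted vertices in reverse order. Give each restored half-edge at an already present vertex $v$ the price $-b_v$, and determine the other prices by $\pi(e)=w_e$. This does not change $\sum_vM(\pi_v)$. On a deleted tree $S$ attached at $v$, the prices are at most $b_v+\ell(S)$ in absolute value; if $S$ is not attached, they are at most $\ell(S)$. For all these trees and cycles, $|S|\le\min_{u\in S}\ell_u$. The lemma follows from
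\[
|S|\ell(S)^r\le\sum_{u\in S}\ell_u^{2r},\qquad |S|b_v^r\le|S|^2+b_v^{2r},\qquad d_vb_v^{2r}\le\ell_v^2+b_v^{4r}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:thin}
If $np\to c>1$, then in $G(n,p)$ the variable $\theta_v$ has an exponential tail, uniformly in $n$.
\end{lem}
\begin{proof}
Let $x=k/n$. A thin set of size $k$ contains a spanning tree and meets at most three other edges. So the expected number of such sets containing $v$ is at most
\[
C\binom{n-1}{k-1}k^{k-2}p^{k-1}k^3e^{-npk(1-x/2)}\le Ck^3e^{k(\psi(x)+o(1))},
\]
where $\psi(x)=1+\log c-c(1-x/2)-x/2-x^2/6-x^3/12$. Here we used $\log(1-t)\le-t-t^2/2-t^3/3$ in the binomial coefficient. We have $\psi(0)<0$. For $0<x\le1$, the inequality $1+\log z\le z$ at $z=c(1-x/2)$ gives
\[
\psi(x)\le-\log(1-x/2)-x/2-x^2/6-x^3/12<0 .
\]
So $\psi$ is bounded above by a negative constant on $[0,1]$.
\end{proof}

From now on we use the prices of Lemma~\ref{lem:price}. For $G(n,p)$ with any edge weights in $[0,2]$, which may depend on the graph, the last two lemmas give
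\begin{equation}\label{eq:mom}
\E\,\frac1n\sum_vb_v^r\le C_r\quad\text{for all }r,\qquad\text{and hence}\qquad\max_vb_v\le n^\gamma\ \text{ w.o.p.\ for all }\gamma>0 .
\end{equation}

\section{Proof of Theorem~\ref{thm:lp}}\label{sec:cycle}
In this section we assume only that $np\to c>1$, and we fix $0<\gamma<1/10$. A \emph{linear forest} is a union of vertex-disjoint paths. We first find a large linear forest with few paths, and then join the paths.

\subsection{Switching}
\begin{prop}\label{prop:forest}
W.o.p.\ $G$ contains a linear forest with at most $n^{3\gamma}$ paths and at least $V(G)-n^{3\gamma}$ edges.
\end{prop}
\begin{proof}
Fix $D$. Give the edges weights $w_e=1+\xi_e$, where the $\xi_e$ are independent Cauchy variables of scale $\eta=n^{-D-4}$. The optimizer $x$ is almost surely unique, and hence a vertex of the polytope. Let $\cE$ be the event that $\max|\xi_e|\le n^{-2}$, that $\max b_v\le n^\gamma$, and that all degrees are at most $\log^2n$. Then $\prob(\cE^c)=O(n^{-D})$, and on $\cE$ we have $\sum_e x_e\ge V(G)-1$.

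\emph{Step 1: a counting principle.} Suppose a rule assigns to $(G,w)$ a family of vertex-disjoint cycles, with some oriented edges marked. For $Z=1,2,4,\dots$, let $N_Z$ count the cycles with at least $Z$ and fewer than $2Z$ marks. Fix an odd $j\ge3$.

A \emph{switch} is a tuple $\tau=(u_i,v_i)_{i\in\Z/j}$ of marks on distinct cycles counted by $N_Z$, with no edge of $G$ between two different marked edges of the tuple. Replace each $u_iv_i$ by $u_iv_{i+1}$. This merges the $j$ cycles into one, and gives a graph $G'$ with the same probability as $G$. On $\cE\cap\{N_Z>n^\gamma\}$ there are at least $(n^\gamma Z/2)^j$ switches. Suppose that on $\cE$ we can select at least one ordering of each switch, and define weights $w'$ on $G'$, so that the following hold.
\begin{itemize}
\item[(a)] Almost surely, the merged cycle belongs to the family of $(G',w')$. It has at most $2jZ$ marks, and these include all $(u_i,v_{i+1})$.
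\item[(b)] For fixed $\tau$, restrict the law of $(G,w)$ to the event that $\tau$ is selected. Its image under $(G,w)\mapsto(G',w')$ is at most $C_jn^{C_0}$ times the law of $(G,w)$, where $C_0$ does not depend on $j$.
\end{itemize}
Summing over $\tau$ gives
\[
\prob(\cE,\,N_Z>n^\gamma)\,\frac{(n^\gamma Z/2)^j}{j!}\le C_jn^{C_0}\cdot n(2jZ)^j .
\]
Taking $j$ large, we get $\prob(\cE,\,N_Z>n^\gamma)=O(n^{-D-1})$.

\emph{Step 2: there are few half-cycles.} Along a half-cycle, optimal prices satisfy $\pi(e)=w_e$ on the edges, $\pi_h=\pi_{h'}$ at vertices of type $1$, and $\pi_h=-\pi_{h'}$ at vertices of type $0$. Since type $1$ occurs an odd number of times, this system has a unique solution. Write it as $\pi^0+\alpha$, where $\pi^0$ solves the system with weights $1$ and $\alpha$ solves it with weights $\xi$. Then $\pi^0_h\in\frac12\Z$, and $2\alpha_h$ is a signed sum of the $\xi_e$ on the cycle. Give $h$ the label
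\[
\big(\pi_h^0,\ \sgn\alpha_h,\ \lceil\log_2(1+|\alpha_h|/\eta)\rceil\big).
\]
Some edge of the cycle has the same sign of $\alpha$ on both halves, since otherwise the sign would change an odd number of times around the cycle. Fix an ordered pair of labels with equal signs; on $\cE$ there are $O(n^\gamma\log^2n)$ pairs that an edge can carry. Apply Step 1 to the half-cycles, marking the oriented edges that carry this pair and selecting every switch.

Let every half-edge keep its price and its value of $x$. Define the weight of each new edge to be the sum of its two prices. Equality holds in \eqref{eq:weak}, so the new vector is optimal for $(G',w')$. The merged cycle has an odd number of vertices of type $1$, because $j$ is odd. The labels agree across the switch, so $\pi^0$ and $\alpha$ are also unchanged.

For fixed $G$, $x$ and remaining weights, both prices on $u_iv_i$ are affine functions of $w_{u_iv_i}$ with slope $1/2$. Hence
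\[
w'_{u_iv_{i+1}}=\tfrac12(w_{u_iv_i}+w_{u_{i+1}v_{i+1}})+\text{const}.
\]
This map has determinant $2^{1-j}$, again because $j$ is odd. In particular the new optimizer is almost surely unique, which gives (a). The map $(G,w)\mapsto(G',w')$ is injective off a null set, since $(G',w')$ determines the merged cycle and its prices. On a marked edge $|\xi_e|=|\alpha_h|+|\alpha_{h'}|$, so the labels determine the Cauchy density at $\xi_e$ up to a constant factor. This gives (b).

By a union bound, outside an event of probability $O(n^{-D})$ there are at most $K=n^{2\gamma}\log^4n$ half-cycles.

\emph{Step 3: rounding.} Delete the lexicographically first edge of each half-cycle. The remaining path has two complementary $0$--$1$ assignments that satisfy the equations of Lemma~\ref{lem:face} at its inner vertices. Choose one with the most edges, breaking ties by a fixed rule. Together with the edges of value $1$, we obtain a subgraph $X$ of maximum degree $2$. It has at least $V(G)-1-K$ edges and at most $2K$ vertices of degree one. Every cycle of $X$ contains an edge with $x_e=1$.

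\emph{Step 4: $X$ has few cycles.} Apply Step 1 to the cycles of $X$, marking both orientations of every edge with $x_e=1$. Select an ordering in which the prices of the edges $u_iv_i$ at $v_i$ are nonincreasing for $i=1,\dots,j$. Put $w'_{u_iv_{i+1}}=w_{u_iv_i}$ for $i<j$, and $w'_{u_jv_1}=w_{u_jv_j}+n$.

Again let every half-edge keep its price and value. Each new edge has value $1$ and satisfies $w'_e\ge\pi(e)$, so equality holds in \eqref{eq:weak}. The half-cycles and their roundings are unchanged, which gives (a). The change of weights is a translation, and it changes the density by a factor of at most $Cn^2/\eta^2$. This gives (b).

Hence $X$ has $O(n^\gamma\log n)$ cycles outside an event of probability $O(n^{-D})$. Deleting one edge from each cycle completes the proof.
\end{proof}

\subsection{Joining the paths}
Put $k=\lceil\log^2n\rceil$ and $\Lambda=\log^6n$. There is $\alpha\in(0,1)$ such that the following hold w.o.p.
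\begin{itemize}
\item[(i)] All degrees are at most $\log^2n$.
\item[(ii)] Every connected set $S$ with $k\le|S|\le\alpha n$ sends at least $\alpha|S|$ edges to its complement.
\item[(iii)] Every set $U$ with $k\le|U|\le4n/\log n$ spans at most $(1+\alpha/10)|U|$ edges.
\end{itemize}
These are first moment bounds. For (ii), the expected number of violating sets of size $s$ is at most $n(enp)^s\,\prob(\mathrm{Bin}(s(n-s),p)\le\alpha s)$. For small $\alpha$ this is $ne^{-\Omega(s)}$, because $ce^{1-c}<1$. For (iii), it is at most $(C(s/n)^{\alpha/10})^s$.

\begin{lem}\label{lem:rotate}
Assume \textup{(i)--(iii)} and let $n$ be large. Let $F\subseteq G$ be a linear forest with $j$ paths and $e(F)>2\Lambda$ edges. For at least $n^2/(2\log^6n)$ pairs $uv$, the graph $G+uv$ contains a subgraph with at least $e(F)-\Lambda$ edges which is a linear forest with fewer than $j$ paths if $j\ge2$, and a cycle if $j=1$.
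\end{lem}
\begin{proof}
We may assume that $G$ itself has no such subgraph. All forests below have $j$ paths and at least $e(F)-\Lambda/2$ edges. So all their paths have more than $2k$ edges, and no edge of $G$ joins ends of different paths.

Declare one end $v$ of a path to be \emph{active}. Each neighbor $z$ of $v$ in $G$ gives a move.
\begin{itemize}
\item If $vz$ is in the forest, delete $v$ and make $z$ active.
\item If $z$ is not in the forest, add $vz$ and make $z$ active.
\item Otherwise add $vz$, delete an edge $zz'$ with $z'\ne v$ so that the result is a linear forest, and make $z'$ active.
\end{itemize}
A move loses at most one edge and preserves the inactive ends. If $z$ lies on another path, there are two choices for $z'$. We can therefore keep a prescribed end of another path off the active path.

Let $S_t$ be the set of vertices that can be made active in at most $t$ moves, with or without this restriction. We claim that
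\begin{equation}\label{eq:grow}
|S_{t+k+1}|>\Big(1+\frac{\alpha}{8\log^2n}\Big)|S_t|\qquad\text{whenever }|S_t|\le n/\log^3n .
\end{equation}
Suppose not. Let $S$ be the union of the components of $G[S_{t+k}]$ that meet $S_t$. Repeating the first move shows that each of them has more than $k$ vertices. By (ii), at least $\alpha|S|$ edges leave $S$.

Each outside neighbor of $S$ lies in $S_{t+k+1}$ or has two neighbors in $S_{t+k+1}$. Since $|S_{t+k+1}\setminus S|\le\alpha|S|/(8\log^2n)$, property (i) shows that at most $\alpha|S|/4$ of them have only one neighbor in $S$. Let $N$ be the set of the others, and let $2E$ be the number of edges between $S$ and $N$. Then $E\ge3\alpha|S|/8$ and $|N|\le E$. The set $U=S\cup N$ spans at least
\[
|U|+E-|S|/k>|U|+\tfrac{\alpha}{10}(|S|+E)\ge(1+\tfrac\alpha{10})|U|
\]
edges. This contradicts (iii) and proves \eqref{eq:grow}.

Thus $O(\log^5n)$ moves produce $n/\log^3n$ possible active ends $u$. For each of them, freeze $u$ and repeat the argument from a new active end. If $j\ge2$, take an end of another path and keep $u$ off the active path. If $j=1$, take the other end of the path. This gives $n/\log^3n$ ends $v$, and each pair $uv$ has the required property.
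\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Write $G$ as the union of $G_0\sim G(n,p_0)$ and $\lceil n^{3\gamma}\rceil$ independent copies of $G(n,n^{-2}\log^9n)$. Then $np_0\to c$, and w.o.p.\ all partial unions satisfy (i)--(iii). Start with the forest of Proposition~\ref{prop:forest} in $G_0$, and add the copies one at a time. Each copy w.o.p.\ contains a pair from Lemma~\ref{lem:rotate}. Hence $L\ge V(G_0)-O(n^{3\gamma}\Lambda)$ w.o.p.; the bound is trivial if the forest ever has at most $2\Lambda$ edges.

W.o.p.\ at most $n^{4\gamma}$ edges were added. So \eqref{eq:add} and \eqref{eq:mom} give $V(G)\le V(G_0)+3n^{5\gamma}$. Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\section{Correlation decay}\label{sec:decay}
Let $\delta_n\in(0,1]$ satisfy $n\delta_n\to\infty$ and $\delta_n\to\delta$. Let $H$ be the graph $G$ with unit weights, together with a Poisson$(n\delta_n)$ number of stubs. The stubs sit at independent uniform vertices and have independent standard Gaussian weights. By Lemmas~\ref{lem:price} and \ref{lem:thin}, \eqref{eq:mom} holds for $H$, uniformly in $\delta_n$. The case of interest is $\delta=0$; positive $\delta$ is needed only in Lemma~\ref{lem:stable}. We pass to subsequences and use the Skorokhod representation without further comment.

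\subsection{Asymptotic additivity}
Attach \emph{test stubs} of weights $a_1,\dots,a_k$ at vertices $u_1,\dots,u_k$. Stubs are integral at vertices of the polytope, so the optimum increases by
\[
f(a)=\max_{S\subseteq[k]}\Big(z_S+\sum_{i\in S}a_i\Big).
\]
Here $z_S\in[-\infty,\infty)$ is the change in the optimum when the test stubs have weight zero and are forced to take the values $\1_S$. We have $z_\emptyset=0$, and \eqref{eq:add} gives $z_S\le\sum_{i\in S}b_{u_i}$. Define the \emph{cavity value} $y_{u_i}(H)=1+z_{\{i\}}\le1+b_{u_i}$.

\begin{lem}\label{lem:additive}
Fix $k$ and let $u_1,\dots,u_k$ be independent uniform vertices. Then $(z_S)_S$ is tight in $[-\infty,\infty)^{2^k}$. Every limit in law satisfies $z_S=\sum_{i\in S}z_{\{i\}}$ for all $S$, almost surely.
\end{lem}
\begin{proof}
Tightness follows from \eqref{eq:mom}. Give the test stubs independent standard Gaussian weights. They are then exchangeable with the $m$ stubs of $H$. By Lemma~\ref{lem:ends}, for $i\ne j$, resampling $a_j$ changes $\partial_if$ with probability at most $\E(m+k-1)^{-1}$, which tends to $0$.

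Given $(z_S)$, this probability is a continuous function of $(z_S)$. So in the limit, $\partial_if$ depends only on $a_i$ almost everywhere, and $f(a)=\sum_i(a_i+z_{\{i\}})^+$. To finish, use $z_S=\lim_{t\to\infty}[f(t\1_S-t\1_{S^c})-t|S|]$.
\end{proof}

Let $\widetilde H$ be obtained from $H$ by adding a bounded number of vertices, unit-weight edges and stubs. Assume that there is exactly one new half-edge at each $u_i$ and none at other old vertices. Decomposing the old part of a feasible vector into vertices of the polytope gives
\begin{equation}\label{eq:glue}
V(\widetilde H)-V(H)=\max_{\rho,x}\Big(\sum_S\rho_Sz_S+\sum_{e\text{ new}}w_ex_e\Big).
\end{equation}
Here $x$ satisfies the constraints at the new vertices, and $\rho$ is a law on subsets of $[k]$ whose marginals are the values of $x$ at $u_1,\dots,u_k$. We use $0\cdot(-\infty)=0$.

The objective is upper semicontinuous, and it is continuous in $z$ for fixed $(\rho,x)$. Hence the maximum is continuous in $z$, and limits of maximizers are maximizers. By Lemma~\ref{lem:additive}, for random $u_i$ we obtain the following rule in the limit.
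\begin{itemize}
\item[$(*)$] A new edge from $u_i$ to a new vertex acts as a stub of weight $y_{u_i}(H)$ at that vertex. A new edge $u_iu_j$ contributes $(y_{u_i}(H)+y_{u_j}(H)-1)^+$. A new stub of weight $a$ at $u_i$ contributes $(a+y_{u_i}(H)-1)^+$. These contributions add.
\end{itemize}

\subsection{The law of the cavity values}
Let $\Gamma$ be the standard Gaussian law. Define \emph{$\delta$-solutions} and $\cB_\delta$ as in the introduction, but with inputs $\mathbf y$ of intensity $c\nu+\delta\Gamma$. Let $\nu_n$ be the empirical law of the values $y_u(H)$. It is tight by \eqref{eq:mom}.

\begin{prop}\label{prop:limit}
Let $\nu_n$ converge in law to $\nu$ along a subsequence. Then almost surely $\nu$ is a $\delta$-solution with $\cB_\delta(\nu)\ge\kappa$. Moreover $\E\int(y^+)^2d\nu\le C$, and $\E\cB_\delta(\nu)=\lim\E V(H)/n$ along the subsequence. The constants $\kappa,C>0$ depend only on $c$.
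\end{prop}
\begin{proof}
The moment bound follows from \eqref{eq:mom}. Let $o$ be a uniform vertex, with neighbors $u_i$, and apply $(*)$ to $H-o$. A test stub at a further uniform vertex $u$ shows that $y_u(H)$ and $y_u(H-o)$ have the same limit. So the empirical law for $H-o$ also tends to $\nu$. Given $\nu$, the limits $y_i$ of $y_{u_i}(H-o)$ and the weights of the stubs at $o$ therefore form a Poisson process $\mathbf y$ of intensity $c\nu+\delta\Gamma$. A test stub at $o$ shows that $y_o(H)\to\Theta(\mathbf y)$. Since $y_o(H)$ is a sample from $\nu_n$, the measure $\nu$ is a $\delta$-solution.

In the same way, $y_{u_i}(H-ou_i)\to y_i$ and $y_o(H-ou_i)\to y_i'$, where $y_i'$ is $\Theta$ applied to the inputs other than $y_i$. Put $\lambda_i=y_i+y_i'-1$. Then
\begin{equation}\label{eq:margin}
\lambda_i=M_i^1-M_i^0 ,
\end{equation}
where $M_i^1$ is the largest sum of a pair of inputs containing $i$, and $M_i^0$ is $M$ applied to the other inputs. By the Mecke formula,
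\begin{equation}\label{eq:mecke}
\cB_\delta(\nu)=\E\Big[M(\mathbf y)-\frac12\sum_i\lambda_i^+\ \Big|\ \nu\Big].
\end{equation}

Let $x$ be optimal for $H$. In the limit, $x_o$ attains $\mathbf y\cdot x_o=M(\mathbf y)$. Hence $x_i\lambda_i=\lambda_i^+$ by \eqref{eq:margin}, and $x_i>0$ implies $|y_i|\le y_{(1)}^+$. Counting each edge of $H$ from both ends gives
\[
\E\Big[\sum_ix_i\psi(y_i)\ \Big|\ \nu\Big]=\E\Big[\sum_ix_i\psi(y_i')\ \Big|\ \nu\Big]
\]
for bounded continuous $\psi$. By integrability, it also holds for $\psi(y)=y$.

Substituting in \eqref{eq:mecke}, we see that $\cB_\delta(\nu)$ is the conditional mean of $\frac12\sum_ix_i+\sum_{\text{stubs at }o}w_ex_e$. The average of this quantity over $o$ is $V(H)/n$. Thus
\[
\E[\phi(\nu_n)V(H)/n]\to\E[\phi(\nu)\cB_\delta(\nu)]
\]
for bounded continuous $\phi$. This gives both remaining claims, since $V(H)\ge L\ge\kappa n$ with high probability \cite{AKS}.
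\end{proof}

For a $\delta$-solution put $A(t)=c\nu(t,\infty)+\delta\Gamma(t,\infty)$, and let $g(a)=c(1+a)e^{-a}$. We have $\Theta>1+t$ exactly when $y_{(1)}>t$ and $y_{(2)}<-t$. Hence for all but countably many $t>0$,
\begin{equation}\label{eq:A}
c\nu(1+t,\infty)=cA(t)e^{-A(-t)},\qquad c\nu(1-t,\infty)=g(A(t))-ce^{-A(-t)} .
\end{equation}

Let $\delta=0$ and let $\nu$ be nontrivial. Then $\beta=c\nu(\R)$ is the positive root of $\beta=c(1-e^{-\beta})$, and $c_*=ce^{-\beta}<1$. The first equation shows that $A(t)$ is positive for all $t$ and decays exponentially. With $d(t)=\beta-A(-t)$, the second reads
\begin{equation}\label{eq:d}
d(t-1)=c-g(A(t))+c_*(e^{d(t)}-1).
\end{equation}
Since $d$ decreases to $0$, this gives $d(t-1)=O(A(t)^2)$. So $\nu$ has exponential tails on $\R$.

\begin{prop}\label{prop:upper}
Every nontrivial solution satisfies $\cB(\nu)\ge\limsup\E V(G)/n$.
\end{prop}
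\begin{proof}
We first show that for any inputs and any $x$ satisfying the constraints at a vertex,
\begin{equation}\label{eq:regret}
\sum_i(\lambda_i^+-\lambda_ix_i)\le2\big(M(\mathbf y)-\mathbf y\cdot x\big).
\end{equation}
We may assume $x=\1_I$, where $I$ is empty or a pair of finite inputs. Let $I^*$ attain $M=M(\mathbf y)$. By \eqref{eq:margin}, the $i$th term is $M$ minus the best value of a choice that agrees with $I$ at $i$. It vanishes outside $I\triangle I^*$ and is at most $M-\mathbf y\cdot x$. This settles the case $|I\triangle I^*|\le2$. Otherwise, say $I=\{1,2\}$ and $I^*=\{3,4\}$. Terms $1$ and $3$ are each at most $M-y_1-y_4$, and terms $2$ and $4$ are each at most $M-y_2-y_3$. Adding these bounds gives \eqref{eq:regret}.

Mark $G$ with an optimizer $x$, and take a local weak limit along a subsequence attaining the $\limsup$. The limit is a marked Poisson$(c)$ Galton--Watson tree satisfying the mass transport principle. The mark $x$ vanishes on every edge with a finite side.

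As in \cite{Aldous}, Kolmogorov's extension theorem gives values $y_{u\to v}$ on the oriented edges of this tree such that $y_{u\to v}$ is $\Theta$ applied to the other values entering $u$. The values entering the root are Poisson with intensity $c\nu$, and the mass transport principle holds for them. It still holds if we take these values and $x$ conditionally independent given the tree. A finite subtree sends the value $-\infty$, and $\nu(\R)$ is the survival probability. So an infinite subtree almost surely sends a finite value.

At the root, mass transport gives $\E\sum_ix_iy_i=\frac12\E\sum_ix_i(\lambda_i+1)$, and all terms are integrable. Taking expectations in \eqref{eq:regret} and using \eqref{eq:mecke}, we get $\cB(\nu)\ge\frac12\E\sum_ix_i=\limsup\E V(G)/n$.
\end{proof}

By \eqref{eq:add} and \eqref{eq:mom},
\begin{equation}\label{eq:close}
\|V(H)-V(G)\|_2\le Cn\delta_n .
\end{equation}
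For $\delta=0$, the last two propositions therefore show that every limit $\nu$ almost surely minimizes $\cB$ over the nontrivial solutions. For the rest of this section we assume (U) and write $\nu_*$ for the minimizer. Thus $\nu_n\to\nu_*$ in probability when $\delta=0$.

\subsection{The influence of the boundary}
Add one input $y$ to a Poisson list of inputs. The indicator of $\{\Theta>1+t\}$, as a function of $y$, is constant, or equals $\1_{\{y>t\}}$, or equals $\1_{\{y<-t\}}$. The probabilities of the last two cases, multiplied by $c$, are
\[
J(1+t,t)=ce^{-A(-|t|)},\qquad J(1+t,-t)=cA(|t|)e^{-A(-t)},
\]
provided $t\ne0$ and $\pm t$ are not atoms. Set all other entries of $J$ to zero.

Run the recursion on a Poisson$(c)$ Galton--Watson tree, starting from independent values of law $\nu_*$ at depth $R$. Call a vertex at depth $R$ \emph{pivotal} if changing its value alone can change whether the root value exceeds $t$. By the Mecke formula, the expected number of pivotal vertices is $\sum_{t'}J^R(t,t')$.

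\begin{lem}\label{lem:stable}
For $\nu=\nu_*$ and almost every $t$, the sum $\sum_{t'}J^R(t,t')$ grows at most polynomially in $R$.
\end{lem}
\begin{proof}
For $\delta>0$, let $\nu_\delta$ be a random limit from Proposition~\ref{prop:limit}. By \eqref{eq:close} and Proposition~\ref{prop:upper}, $\E\cB_\delta(\nu_\delta)\le\cB(\nu_*)+C\delta$. Let $\delta\to0$ along a sequence for which $(\nu_\delta,\int(y^+)^2d\nu_\delta)$ converges in law. The limit $\nu$ is a solution and $\cB_\delta(\nu_\delta)\to\cB(\nu)$. Hence $\cB(\nu)\ge\kappa$, and $\E\cB(\nu)\le\cB(\nu_*)$ by Fatou's lemma. So $\nu=\nu_*$ almost surely. In particular, $\nu_*$ is a limit of deterministic $\delta$-solutions with $\delta>0$.

For such a $\delta$-solution let $u=-A'$, which is finite and positive almost everywhere. Differentiating \eqref{eq:A} gives $u=Ju+\delta\varphi$ almost everywhere, where $\varphi$ is the Gaussian density. Hence $J^k(t,t)\le1$ for all $k$ and almost every $t$. This inequality passes to the limit $\nu_*$.

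Fix $t$ such that the inequality holds at every state in $\pm t+\Z$. The row sums of $J$ are at most $c+c^2$, and they tend to $c_*<1$ at $\pm\infty$. So they exceed $1$ only on a finite set $F$ of these states.

Let $N_j(R)$ be the supremum of the total weight of the paths from a given state, of a given length at most $R$, whose steps from $F$ start only in a given $j$-element subset of $F$. Then $N_0\le1$. Split a path at its first and last steps from one state of the subset. The loop in between has total weight at most $1$ for each length, so
\[
N_j\le N_{j-1}+(c+c^2)(R+1)^2N_{j-1}^2 .
\]
Thus $N_{|F|}(R)$ is bounded by a polynomial in $R$.
\end{proof}

Let $\delta=0$ and $s\in(0,1]$. Obtain $H'$ from $H$ by resampling each pair of vertices independently with probability $s$, keeping the stubs.

\begin{prop}\label{prop:joint}
Under \textup{(U)}, the empirical law of $(y_u(H),y_u(H'))$ converges in probability to a deterministic law $\mu_s$.
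\end{prop}
\begin{proof}
Apply the first paragraph of the proof of Proposition~\ref{prop:limit} to both networks at once. Every limit $\mu$ almost surely has both marginals equal to $\nu_*$, and is the law of $(\Theta(\mathbf y),\Theta(\mathbf y'))$ for the following lists. They contain the two coordinates of Poisson$(c(1-s))$ independent pairs of law $\mu$. In addition, each contains its own Poisson$(cs)$ independent inputs of law $\nu_*$.

Let $\mu,\tilde\mu$ be two laws with this property. Iterate to depth $R$, and consider the probability that the two root values exceed $t$ and $t'$ respectively. Change the law at the shared vertices of depth $R$ from $\mu$ to $\tilde\mu$, one vertex at a time.

Condition on everything except the values at that vertex. If the vertex is not pivotal in the first tree, the change has no effect, because the second marginals agree. Whether it is pivotal depends only on the first coordinates, which remain independent of law $\nu_*$ throughout. A vertex at depth $R$ of the first tree is shared with probability $(1-s)^R$. Hence
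\[
\big|(\mu-\tilde\mu)\big((t,\infty)\times(t',\infty)\big)\big|\le(1-s)^R\sum_{t''}J^R(t,t'').
\]
By Lemma~\ref{lem:stable}, this tends to zero for almost every $t$. So $\mu=\tilde\mu$.
\end{proof}

\section{Proofs of the fluctuation theorems}\label{sec:clt}
Take $\delta_n=n^{-3/4}$ and $W=V(H)$, and let $\mathcal S$ denote the stubs with their weights. Theorem~\ref{thm:lp}, the bound $V(G)\le n$ and \eqref{eq:close} give $\|L-W\|_2=o(\sqrt n)$. Since $L$ is independent of $\mathcal S$,
\begin{equation}\label{eq:transfer}
\big\|(L-\E L)-(W-\E[W\mid\mathcal S])\big\|_2=o(\sqrt n).
\end{equation}

For a pair $j$ of vertices, let $X_j=\1_{\{j\in G\}}$ and $D_j=V(H+j)-V(H-j)$. Removing one or two given pairs from $H$ gives a law with density at most $2$ with respect to the law of $H$. So by \eqref{eq:add} and \eqref{eq:mom}, all moments of $D_j$ are bounded. This remains true conditionally on the status of one more pair.

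\subsection{Proof of Theorem~\ref{thm:var}}
Bessel's inequality, Jensen's inequality and the Efron--Stein inequality give
\[
p(1-p)\sum_j(\E D_j)^2\le\E\Var(W\mid\mathcal S)\le p(1-p)\sum_j\E D_j^2 .
\]
The right side is $O(n)$. Along a subsequence as in Proposition~\ref{prop:limit}, rule $(*)$ gives $\E D_j\to\E(Y_1+Y_2-1)^+$, where $Y_1,Y_2$ are independent of law $\nu$ given $\nu$. This limit is positive, because a nontrivial solution has $A(t)>0$ for all $t$. Hence $\liminf\E D_j>0$, and \eqref{eq:transfer} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}
We use the following result. Let $X=(X_1,\dots,X_N)$ have independent coordinates, and let $X^S$ be $X$ with the coordinates in $S$ taken from one independent copy. For $j\notin S$, put $\Delta_jf^S=f(X^S)-f(X^{S\cup\{j\}})$.

\begin{thm}[{Chatterjee \cite[Theorem 2.2]{Chatterjee}}]\label{thm:chatterjee}
Let $f(X)$ have variance $v\in(0,\infty)$, and let
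\[
T=\frac12\sum_{S\subsetneq[N]}\frac{1}{\binom N{|S|}(N-|S|)}\sum_{j\notin S}\Delta_jf^\emptyset\,\Delta_jf^S .
\]
Then $\E T=v$, and the Wasserstein distance between $(f(X)-\E f(X))/\sqrt v$ and $N(0,1)$ is at most
\[
\frac{\sqrt{\Var\E[T\mid X]}}{v}+\frac1{2v^{3/2}}\sum_j\E|\Delta_jf^\emptyset|^3 .
\]
\end{thm}

We apply it to $W$, conditionally on $\mathcal S$. The coefficient of $S$ in the outer sum equals $\int_0^1s^{|S|}(1-s)^{N-1-|S|}ds$. Let $D_j'$ be the analogue of $D_j$ for the network $H'$ of Proposition~\ref{prop:joint}. Then
\[
\E[T\mid H]=\int_0^1\E[T_s\mid H]\,ds,\qquad T_s=\sum_j\omega_jD_jD_j',\qquad\omega_j=\frac{(1-p)X_j+p(1-X_j)}2 .
\]
Note that $\E\omega_j=p(1-p)$. For independent pairs $(Y_1,Y_1')$ and $(Y_2,Y_2')$ of law $\mu_s$, put
\begin{equation}\label{eq:sigma}
\tau(s)=\frac c2\,\E\big[(Y_1+Y_2-1)^+(Y_1'+Y_2'-1)^+\big],\qquad\sigma^2=\int_0^1\tau(s)\,ds .
\end{equation}

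Fix $s>0$. Rule $(*)$, Proposition~\ref{prop:joint} and the moment bounds give $\E T_s/n\to\tau(s)$. In $\E T_s^2$, the pairs $j,j'$ that are equal or share a vertex contribute $O(n)$.

For disjoint $j,j'$, condition on their status in $H$ and $H'$. Whatever this status is, $(*)$ shows that $D_jD_j'$ and $D_{j'}D'_{j'}$ converge jointly to independent copies of the product in \eqref{eq:sigma}. Hence $\E T_s^2/n^2\to\tau(s)^2$, and $T_s/n\to\tau(s)$ in $L^2$.

The norms $\|T_s/n\|_2$ are bounded uniformly in $s$ and $n$, so $\E[T\mid H]/n\to\sigma^2$ in $L^2$. Therefore $\Var(W\mid\mathcal S)/n=\E[T\mid\mathcal S]/n\to\sigma^2$ in $L^2$. By \eqref{eq:transfer}, $\Var(L)/n\to\sigma^2$, and $\sigma^2>0$ by Theorem~\ref{thm:var}.

The conditional variance of $\E[T\mid H]$ given $\mathcal S$ has mean $o(n^2)$, and the sum of third moments has mean $O(n)$. So the bound of Theorem~\ref{thm:chatterjee} tends to zero in probability. Together with \eqref{eq:transfer}, this proves the theorem. \qed

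\section{Proof of Theorem~\ref{thm:U}}\label{sec:U}
\subsection{Reduction to one dimension}
Let $\nu$ be a nontrivial solution and put $P(t)=(A(t),A(1-t))$. We ignore countably many values of $t$. By \eqref{eq:A}, $P(t)=\Xi(P(t+1))$ for $t>0$, where
\[
\Xi(a',b)=\big(a,\ g(a)-ce^{-b}\big),\qquad a=a'e^b/c .
\]
Also $P(t)\to(0,\beta)$ as $t\to\infty$.

A \emph{profile} is a strictly decreasing $C^1$ function $T$ on an interval $[0,\bar a]$, with $T(0)=\beta$, such that $r=g-T$ takes values in $(0,1)$ and $ce^{-T(ar(a))}=r(a)$. The last condition says that $\Xi$ maps $(a',T(a'))$ to $(a,T(a))$, where $a'=ar(a)$.

\begin{lem}\label{lem:reduce}
Let $T$ be a profile, and let $I$ be an interval with $I\cup T(I)\subseteq[0,\bar a]$. Assume the following.
\begin{itemize}
\item[(a)] For every nontrivial solution, $P(t)$ lies on the graph of $T$ for $t>0$, and in $I\times I$ for $0<t<1$.
\item[(b)] At most one pair $q<q'$ in $I$ satisfies $T(q)=q'$ and $T(q')=q$.
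\end{itemize}
Then \textup{(U)} holds.
\end{lem}
\begin{proof}
Write $M$ as an integral over level sets, as in Lemma~\ref{lem:price}. Also use the identity $c^2\E(Y_1+Y_2-1)^+=2\int_{1/2}^\infty A(t)A(1-t)\,dt$. We obtain
\[
c\,\cB(\nu)=\int_0^\infty Q\big(A(t),A(t+1),A(-t)\big)\,dt-\int_0^{1/2}A(t)A(1-t)\,dt,
\]
where $Q(a,a',b)=c(2-(2+a)e^{-a})-cae^{-b}-a'b$.

Along the profile, with $a'=ar(a)$ and $b=T(a')$, we have $dQ=T(a)\,da-T(a')\,da'$, and $Q=0$ at $a=0$. Hence $Q=\int_{a'}^aT$. The sum over $t,t+1,t+2,\dots$ telescopes, and
\[
c\,\cB(\nu)=\int_0^{1/2}S(P(\theta))\,d\theta,\qquad S(q',q)=\int_0^{q'}T+\int_0^qT-qq' .
\]

Both $P(\theta)$ and its reflection $P(1-\theta)$ lie on the graph of $T$. So $P(\theta)$ is either $(q_*,q_*)$, where $q_*$ is the fixed point of $T$, or the pair $(q',q)$ from (b). These have different values of $S$. Indeed,
\[
S(q',q)-S(q_*,q_*)=\int_{q_*}^{q'}T'(x)\big(T(T(x))-x\big)\,dx ,
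\]
and $T(T(x))-x$ has no zero in $(q_*,q')$ by (b).

Fix $\theta\in(0,1/2)$. Round each real number to the nearest integer if that is closer than $\theta$, and to the nearest element of $\Z+\frac12$ otherwise. This map is odd and nondecreasing, and it commutes with adding $1$. So it commutes with $\Theta$, and it sends $\nu$ to a nontrivial solution with $c\,\cB=S(P(\theta))/2$.

Consequently, for any minimizer, $S(P(\theta))=2c\min\cB$ for almost every $\theta$. This determines $P(\theta)$. Since $\Xi$ is injective, it determines $A$ almost everywhere, and hence $\nu$.
\end{proof}

\subsection{The case $c\ge4$}
Put $h(a)=cae^{-a}=-g'(a)$ and $\bar r=1.6\,ce^{-c}$. The functions $c^ke^{-c}$, $k\le3$, decrease for $c\ge4$. Hence
\[
\bar r\le0.118,\qquad c\bar r\le0.469,\qquad c^2\bar r\le1.876 .
\]
By convexity of $1-(1+x)e^{-x}$ on $[0,1]$,
\begin{equation}\label{eq:box}
c-g(x)+\bar r\le0.324+0.118<\log1.6\qquad\text{if }0\le x\le0.469\text{ and }cx\le1.876 .
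\end{equation}

\emph{The profile.} Let $a_0=a\in[0,c]$. For a sequence $(r_k)_{k\ge0}$ in $[0,\bar r]$, put $a_{k+1}=r_ka_k$. Define a new sequence whose $k$th term is
\[
ce^{-c}\exp\big(c-g(a_{k+1})+r_{k+1}\big).
\]
By \eqref{eq:box}, it again lies in $[0,\bar r]$. This map is increasing in $a$ and in each $r_k$. Its Lipschitz constant in the supremum norm is at most $\bar r+c\bar r\,h(c\bar r)\le0.67$. Its derivative in $a$ is at most $\bar r^2h(c\bar r)\le0.222\,\bar r$.

So there is a unique fixed point. Its first term $r(a)$ is $C^1$ with $0\le r'\le0.7\bar r$. By uniqueness, the shifted sequence is the fixed point for $ar(a)$. Hence $T=g-r$ is a profile, and it maps $I=[0,c]$ into itself.

\emph{An elementary inequality.} Let $\phi(x)=x(1+x)e^{-x}$. We claim that
\begin{equation}\label{eq:phi}
0\le x<y=T(x)\ \text{ and }\ \phi(y)\ge\phi(x)\quad\Longrightarrow\quad x\le0.6 .
\end{equation}
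The function $\phi$ increases up to $(1+\sqrt5)/2<1.62$ and then decreases. So $x$ lies in the increasing range. Also $y\ge y_0(x):=4(1+x)e^{-x}-0.118>1.62$. If $x\in[x_-,x_+]$, we would get $\phi(x_-)\le\phi(y_0(x_+))$. The table excludes this for $x>0.6$.
\[
\begin{array}{c|cccccc}
x_-&0.6&0.65&0.75&0.9&1.1&1.35\\
x_+&0.65&0.75&0.9&1.1&1.35&1.62\\\hline
\phi(x_-)>&0.526&0.559&0.619&0.695&0.768&0.822\\
\phi(y_0(x_+))<&0.518&0.552&0.606&0.678&0.758&0.819
\end{array}
\]
For $x\le0.6$ we have $T(x)\ge0.848c$. Using monotonicity in $c$ again,
\begin{equation}\label{eq:hT}
h(T(x))\le0.457\quad\text{and}\quad c\,h(T(x))\le1.827\qquad(0\le x\le0.6).
\end{equation}

\emph{Condition} (a). For large $t$, the sequence $r_k=ce^{-A(-t-k)}$ lies in $[0,\bar r]$, since $c_*<\bar r$. It is then the fixed point for $a=A(t)$, so $P(t)$ is on the graph.

Suppose that $t>0$ and that $P(t+1)=(x,y)$ is on the graph. We have $x\le y$ and $A(t)\le y$, so $x=ce^{-y}A(t)\le h(y)$. Substituting $c=(y+r(x))e^x/(1+x)$ gives
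\[
\phi(x)\le y(y+r(x))e^{-y}<\phi(y).
\]
By \eqref{eq:phi}, $x\le0.6$. Then $x\le h(y)$, \eqref{eq:hT} and \eqref{eq:box} give $ce^{-y}\le\bar r$. So $P(t)$ is on the graph too, and (a) follows by induction.

\emph{Condition} (b). Let $q<q'$ be exchanged by $T$. Then
\[
\frac{g(q')}{g(q)}=\frac{q+r(q')}{q'+r(q)}\ge\frac q{q'},
\]
that is, $\phi(q')\ge\phi(q)$. So $q\le0.6$ by \eqref{eq:phi}. On $[0,0.6]$ we have $|T'|\le h(0.6)+0.7\bar r\le0.351c$. By \eqref{eq:hT},
\[
|(T\circ T)'|\le0.351\,(1.827+0.7\cdot0.469)<1
\]
on this interval. So $T\circ T$ has at most one fixed point there. \qed

\subsection{The case $c=1+\eps$ with $\eps$ small}
Here $\beta=2\eps+O(\eps^2)$ and $c_*=1-\eps+O(\eps^2)$. In the coordinates $(a,b)=\eps(x,y)$, Taylor expansion gives
\[
\Xi=\mathrm{id}+\eps\mathcal X+O(\eps^2),\qquad\mathcal X(x,y)=\Big(x(y-1),\ y-\frac{y^2}2-\frac{x^2}2\Big),
\]
uniformly on compact subsets of $\mathbb C^2$. The vector field $\mathcal X$ is tangent to the graph of
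\[
T_0(x)=1+\sqrt{1-x^2/3}.
\]

\emph{The profile.} Let $a_0\in\mathbb C$ with $|a_0|\le\eps/4$. For a complex sequence $(d_k)_{k\ge-1}$ bounded by $\eps/4$, put $a_{k+1}=c_*e^{d_k}a_k$ for $k\ge0$. Then $|a_k|\le(\eps/4)e^{-k\eps/2}$. Following \eqref{eq:d}, replace each $d_{k-1}$ by $c-g(a_k)+c_*(e^{d_k}-1)$.

The new terms are bounded by $\eps^2/16+(1-\eps/2)\eps/4\le\eps/4$. The Lipschitz constant of the map is at most $1-\eps/2+\sup_k2k|a_k|^2<1$. So there is a unique fixed point, and $T(a_0)=\beta-d_{-1}$ is holomorphic in $a_0$. Its graph is locally invariant under $\Xi$. For every nontrivial solution, it contains $P(t)$ when $t$ is large.

The functions $T(\eps x)/\eps$ are uniformly bounded on $|x|<1/4$. Any limit as $\eps\to0$ takes the value $2$ at $0$ and has a graph tangent to $\mathcal X$. These conditions determine its Taylor coefficients, so the limit is $T_0$.

Now extend the graph by iterating $\Xi$. For $O(1/\eps)$ steps, the iterates approximate the flow of $\mathcal X$ uniformly on complex neighborhoods, by the usual convergence of Euler's scheme. The derivatives converge as well, by Cauchy's estimates. We obtain a profile on $[0,1.6\eps]$ such that $T(\eps x)/\eps\to T_0(x)$ in $C^3[0,1.6]$. It is strictly decreasing near $0$ because $T'(0)=0$ and $T_0''(0)<0$.

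\emph{Condition} (a). The graph of $T_0$ crosses the diagonal only at $x=3/2$. For $t>1/2$ we have $A(t)\le A(1-t)$. So if $t>0$ and $P(t+1)$ is on the graph, its first coordinate is at most $(3/2+o(1))\eps$. Then $P(t)$ is on the graph as well, with the same bound. For $t<1/2$ we have $A(t)\ge A(1-t)$, so both coordinates of $P(t)$ are $(3/2+o(1))\eps$. Thus (a) holds with $I=\eps[3/2-\zeta,3/2+\zeta]$ for any small fixed $\zeta>0$, once $\eps$ is small.

\emph{Condition} (b). At $x=3/2$ we have $T_0'=-1$, $T_0''=-8/3$ and $T_0'''=-16$. Hence
\[
(T_0\circ T_0)'''(3/2)=-2T_0'''-3(T_0'')^2=32/3\ne0 .
\]
For small $\zeta$ and $\eps$, Rolle's theorem shows that $T\circ T$ has at most three fixed points in $I$. This gives (b) and completes the proof of Theorem~\ref{thm:U}. \qed

\section{Open questions}\label{sec:open}
\begin{itemize}
\item Does (U) hold for $c_0<c<4$? This is a deterministic question about the planar map $\Xi$. A positive answer would give the central limit theorem for every $c>1$.
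\item Is $V(G)-L$ tight for every $c>1$?
\item Does the central limit theorem hold for $p=(1+\eps)/n$ when $\eps\to0$ and $\eps^3n\to\infty$? Our estimates are not uniform as $c\downarrow1$.
\end{itemize}

\end{document}
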